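\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, amsthm, booktabs}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\def\OO{\mathcal O}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator\poly{poly}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{challenge}[theorem]{Challenge}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nonadaptive Noisy Group Testing at Capacity with \\
       Linear-Time and Exponentially Reliable Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Group testing (GT) looks for $k$ sick people among $n$ by testing
    pools.  One would like the tests to be nonadaptive, few, and
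    tolerant of noise, and the decoder to be fast and rarely wrong.  We
    present \emph{Quilt GT}, which meets these demands for all $k < n$.
    Let any channel of capacity $C > 0$ corrupt the results.  For every
    fixed $\eps > 0$ and every $\lambda \geq 1$, Quilt uses $m = (1 +
    \eps) k \log_2(n/k) / C + \OO(k\lambda)$ nonadaptive tests and
    misclassifies at most $k 2^{-\lambda}$ people on average.  It decodes
    in time $\OO(m)$: in expectation for all $k$, and in the worst case
    once $k$ exceeds a fixed power of $\log n$.  The coefficient $1/C$ is
    optimal, and so is the order of the second term unless the channel is
    noiseless.

    In particular, $\OO(k \log n)$ tests and $\OO(k \log n)$ time suffice
    for exact recovery over the binary symmetric channel, which was an
    open problem.  The result removes the sparsity restriction from
    Guruswami and Wang's Gacha GT and the factor $k^\eps$ from the
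    running time of noisy binary splitting.  The construction is a
    version of the expander sketch of Larsen, Nelson, Nguyen, and Thorup
    that loses almost nothing in rate, applied twice on top of a lookup
    table.
\end{abstract}

\section{Introduction}

    Group testing (GT) goes back to Dorfman's proposal to pool blood
    samples \cite{Dor43}.  It has since become the basic model of sparse
    recovery from Boolean measurements, with close relatives in heavy
    hitters, compressed sensing, and multiple access; see \cite{AJS19}.
    Naming $k$ sick people out of $n$ takes about $k \log_2(n/k)$ bits,
    and a test observed through a channel $Z$ conveys at most $C(Z)$
    bits, the capacity of $Z$.  The natural target is therefore $k
    \log_2(n/k) / C(Z)$ tests, all chosen in advance, and a decoder that
    spends constant time per test.  In ordinary channel coding, the codes
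    of Barg and Z\'emor \cite{BaZ02} reach the corresponding target with
    exponentially small error probability.  In GT, speed and capacity
    have been reached by separate lines of work.

    The first line seeks speed.  For noiseless tests, binary splitting
    \cite{ChN20, PrS20} uses $\OO(k \log n)$ tests and time, and the
    number of tests can be lowered to $(1 + \eps) k \log_2(n) / \ln 2$
    \cite{WGG24}.  Under general noise, each known scheme gives something
    up.  GROTESQUE \cite{CJB17} and SAFFRON \cite{LCP19} need $\log k$
    times more tests for exact recovery.  Bit-mixing coding \cite{BCS21}
    needs time quadratic in $k$.  Noisy splitting, due to Price, Scarlett,
    and Tan \cite{PST23} and refined by Li and Mazumdar \cite{LiM24},
    needs time $k^{1+\eps}$.  Guruswami and Wang's Gacha
    \cite[Theorem~1]{GuW23}, the starting point of this paper, has two
    integer parameters $\sigma \geq 1$ and $\tau \geq 2$.  It uses
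    $\OO(\sigma k \log(n) 2^{\OO(\tau)})$ tests and time $\sigma k
    \poly(\log(\sigma n)) 2^{\OO(\tau)}$, and makes $k \exp(-\sigma
    \log_2(n)^{1-1/\tau})$ mistakes on average.  With $\OO(k \log n)$
    tests, this gives exact recovery only if $\log k \leq
    \log(n)^{1-\Omega(1)}$, which excludes $k = n^\theta$.  Li and
    Mazumdar obtain $\OO(k \log n)$ tests and time when false negative
    results are absent or polynomially rare, and they leave the binary
    symmetric channel (BSC) open.

    The second line seeks the best constant in the number of tests
    \cite{Mal78, AtS12, ScC16, CGH21, ChS24}.  For binary-output channels
    and $k = n^\theta$, spatial coupling attains capacity with $o(k)$
    mistakes \cite{CHH24}, but its decoder examines all $n$ people.  Other
    efficient schemes that attain the coefficient $1/C(Z)$ are adaptive
    \cite{Sca19, WaG24}.

    We join the two lines, and most of our ingredients are borrowed.  The
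    architecture is the expander sketch of Larsen, Nelson, Nguyen, and
    Thorup \cite{LNN16}: hash the population into teams with
    logarithmically many sick members, cut each encoded identity into
    short fragments, and link the fragments along an expander.  (Expander
    links also appear in \cite{GLP14}, stitched fragments in
    \cite{ACN20}, and logarithmic teams in \cite{LiM24}.)  From Gacha we
    take the matching of fragments by hash values called birthdays, the
    idea of stacking a gadget on itself, and the final majority vote.
    From Forney \cite{For66} we take the principle that a brute-force
    inner code at capacity can be protected by an outer code of rate
    close to one.

    Our contribution is to arrange these parts so that they cost only a
    factor $1 + \eps$ in tests and a constant factor in time.  We make
    the fragments much longer than the links, so the links hardly affect
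    the rate.  We make both long enough that a typical team sees no
    error at all; its fragments are then sorted out by computing
    connected components.  For the rare remaining teams, we show that the
    errors occupy a few positions common to all members, and a short
    spectral argument repairs them.  We call the result \emph{Quilt GT}.

    \begin{theorem} [Main theorem] \label{thm:main}
        Fix a binary-input channel $Z$ with $C(Z) > 0$ and a number $\eps
        > 0$, and let $\OO$ hide constants that depend only on $Z$ and
        $\eps$.  For all integers $n > k \geq 1$ and all $\lambda \geq
        1$, there is a randomized GT scheme with
        \[
            m = (1 + \eps) \frac{k \log_2(n/k)}{C(Z)} + \OO(k \lambda)
        \]
        nonadaptive tests and the following guarantees.  For every set of
        at most $k$ sick people among $n$, the expected number of false
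        positives and false negatives is at most $k 2^{-\lambda}$, and
        the expected decoding time is $\OO(m)$.  The decoding time never
        exceeds $\OO(m + m \log^c(n) / k)$, where $c$ is an absolute
        constant.
    \end{theorem}

\paragraph{Plan of the paper.}
    Section~\ref{sec:prelim} fixes the model and derives consequences.
    Section~\ref{sec:toy} reaches capacity with an oversized lookup
    table.  Section~\ref{sec:stitch} solves the problem of stitching
    fragments.  Section~\ref{sec:gadget} builds the gadgets that shrink
    the table, and Section~\ref{sec:main} assembles them.
    Appendix~\ref{app:lower} proves the matching lower bounds.

\section{Problem Statement and Comparison of Solutions} \label{sec:prelim}

\subsection{Notation and problem statement}

    Logarithms are in base $2$, and $B \coloneqq \log(n/k)$.  People are
    numbered $0, \dotsc, n - 1$; following \cite{GuW23}, we call these
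    their \emph{phone numbers}.  An unknown set $S$ of at most $k$ people
    is sick.  The tests are the rows of a matrix $A \in \{0, 1\}^{m
    \times n}$, and the $i$th true result is $y_i \coloneqq \bigvee_{j
    \in S} A_{ij}$.  The channel $Z = (\Sigma, \mu_0, \mu_1)$ turns it
    into an observation $z_i \sim \mu_{y_i}$, independently for each $i$.

    Hidden constants, and the meaning of ``large'', may depend on $Z$,
    $\eps$, and other constants fixed along the way.  They never depend
    on the population, on the number of sick people, or on $\lambda$.

\subsection{The decoding problem}

    An \emph{$(n, k)$-scheme} begins by drawing a random
    \emph{description}, a read-only array that determines $A$.  The
    decoder receives the description and the observations, may toss
    coins, and outputs a set $\hat S$.  The members of $\hat S \setminus
    S$ and $S \setminus \hat S$ are the false positives (FPs) and false
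    negatives (FNs), together called \emph{mistakes}.  The scheme
    \emph{fails} if $\hat S \neq S$.  Our guarantees hold for each fixed
    $S$, over the randomness of the description, the noise, and the
    coins.  Hence they also hold for a uniformly random $S$, which is the
    setting of \cite{GuW23}.

    Time is counted on a RAM with unit-cost arithmetic on words that can
    hold a phone number or an address.  For Theorem~\ref{thm:main}, words
    of $\OO(\log(mn))$ bits suffice.  If $\Sigma$ is infinite, we assume
    that a fixed finite quantizer can be applied in unit time.  As usual,
    designing the tests is not charged to the decoder.  This hides no
    table indexed by the population: the description in
    Theorem~\ref{thm:main} has $\OO(m \log^2 n)$ words.

\subsection{New results and implications}

    Different choices of $\lambda$ give the standard recovery criteria;
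    see also Table~\ref{tab:compare}.
    \begin{itemize}
        \item \textbf{Gacha with $\tau = \infty$.}  Taking $\lambda = 2
            \sigma \log n$ gives $\OO(\sigma k \log n)$ tests, worst-case
            time $\sigma k \poly(\log n)$, and at most $k \exp(-\sigma
            \log n)$ mistakes on average.  This implies
            \cite[Theorem~1]{GuW23} for every $\tau$, without the factor
            $2^{\OO(\tau)}$.
        \item \textbf{Exact recovery.}  Taking $\lambda = \log(k/\delta)$
            bounds the failure probability by $\delta$.  So $\OO(k \log
            n)$ tests and expected time give failure probability
            $1/\poly(n)$ for every $k$ and every $Z$.  For $k \geq \log^c
            n$, and in particular for $k = n^\theta$, the time bound
            holds in the worst case.  This answers the question of
            \cite{LiM24}.
        \item \textbf{Exact recovery at capacity.}  Take $\lambda = \log k
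            + \sqrt{\log n}$.  There is a $\theta_0 = \theta_0(Z, \eps) >
            0$ such that, for $k \leq n^{\theta_0}$ and $n \to \infty$,
            we use at most $(1 + 2\eps) k B / C(Z)$ tests and fail with
            probability $o(1)$.  Even for noiseless tests, this lowers the
            coefficient $1/\ln 2$ of \cite{WGG24} to $1 + 2\eps$ in that
            range.
        \item \textbf{Partial recovery at capacity.}  Take $\lambda =
            \gamma B$ with a small constant $\gamma > 0$.  For every $k =
            o(n)$, we use at most $(1 + 2\eps) k B / C(Z)$ tests and make
            at most $k (k/n)^\gamma$ mistakes on average.
        \item \textbf{Worst-case GT.}  There are at most $(en/k)^k$
            possible sets $S$.  With $\lambda = k \log(en/k) +
            \log(k/\delta)$, their failure probabilities sum to at most
            $\delta$.  So one fixed matrix with $\OO(k^2 \log(en/k) + k
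            \log(1/\delta))$ rows fails with probability at most $\delta$
            on every $S$.  This removes the factor $2^{\OO(\sqrt{\log\log
            n})}$ from worst-case Gacha.
    \end{itemize}
    To our knowledge, Quilt is the first nonadaptive scheme to attain the
    capacity of a general channel with a $k \poly(\log n)$-time decoder.

    Two things are not claimed.  First, the hidden constants are large
    and grow as $\eps \to 0$.  For exact recovery at a fixed $\theta =
    \log_n k$, we obtain the optimal order but not the sharp thresholds
    of \cite{CGH21, ChS24, CHH24}.  Second, for $k < \log^c n$ the linear
    time bound is only in expectation; the worst-case bound is larger by
    a polylogarithmic factor.

\begin{table}[t]
    \caption{
        Nonadaptive GT.  Here $B = \log(n/k)$ and $C = C(Z)$; the channel,
        $\eps$, and $\tau$ are fixed.  ``Exact'' means failure
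        probability $o(1)$.  Quilt's times are expected times, and are
        worst-case times when $k \geq \log^c n$.
    } \label{tab:compare}
    \medskip
    \centering
    \footnotesize
    \begin{tabular}{llll}
        \toprule
        Scheme & Tests & Decoding time & Remark \\
        \midrule
        Splitting \cite{WGG24} & $(1 + \eps) k \log(n) / \ln 2$
            & $\OO(k \log n)$ & exact; noiseless \\
        GROTESQUE \cite{CJB17} & $\OO(k \log k \log n)$
            & $\OO(k \log n + k \log^2 k)$ & exact \\
        Bit-mixing \cite{BCS21} & $\OO(k \log n)$
            & $\OO(k^2 \log k \log n)$ & exact \\
        Noisy splitting \cite{PST23} & $\OO(k \log n)$
            & $\OO((k \log n)^{1+\eps})$ & exact; BSC \\
        Noisy splitting \cite{LiM24} & $\OO(k \log n)$
            & $\OO(k^{1+\eps})$ & exact; BSC; $k = n^\theta$ \\
        Gacha \cite{GuW23} & $\OO(k \log n)$ & $k \poly(\log n)$
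            & $k \exp(-\log(n)^{1-1/\tau})$ mistakes \\
        Spatial coupling \cite{CHH24} & $(1 + \eps) k B / C$
            & $\poly(n)$ & $o(k)$ mistakes; $k = n^\theta$ \\
        \midrule
        \textbf{Quilt} & $\OO(k \log n)$ & $\OO(k \log n)$
            & exact; all $k$ \\
        \textbf{Quilt} & $(1 + \eps) k B / C$ & $\OO(k B)$
            & exact; $k \leq n^{\theta_0}$ \\
        \textbf{Quilt} & $(1 + \eps) k B / C$ & $\OO(k B)$
            & $k (k/n)^{\Omega(1)}$ mistakes; $k = o(n)$ \\
        \bottomrule
    \end{tabular}
\end{table}

\section{A Toy Version of Quilt GT: Few Sick People and a Huge Table}
\label{sec:toy}

    Most of the work concerns instances with $\nu$-bit phone numbers and
    at most $\nu$ sick people.  The next definition lists what we need
    for them.  In it, $c_0 \geq 2$ is the absolute constant from
    Proposition~\ref{pro:stitch} below.

    \begin{definition} \label{def:kit}
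        Let $\rho > 0$, and let $s \geq 1$ be a nondecreasing function.
        A \emph{kit} of \emph{price} $\rho$ and \emph{size} $s$ consists
        of a $(2^\nu, K)$-scheme for every large integer $\nu$ and every
        $1 \leq K \leq \nu$, such that
        \begin{itemize}
            \itemsep=0ex
            \item it has at most $\rho K \nu$ tests and a description of
                at most $s(\nu)$ words;
            \item for every $S$ with $|S| \leq K$, it fails with
                probability $2^{-\Omega(\nu)}$ and its expected decoding
                time is $\OO(K\nu)$;
            \item on arbitrary observations, the decoder always halts in
                time $\OO(\nu^{c_0})$ and names at most $K$ people.
        \end{itemize}
    \end{definition}

    If size is no concern, then random tests are enough.  The following
    proof is the information-density argument familiar from \cite{Mal78,
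    AtS12, ScC16}.  We give it in full because we need an exponential
    bound that is uniform in $K$ and $|S|$.

    \begin{theorem} [Toy Quilt] \label{thm:toy}
        For every $\rho > 1/C(Z)$, there is a kit of price $\rho$ and
        size $2^{\OO(\nu^2)}$.
    \end{theorem}

    \begin{proof}
        \emph{Preparing the channel.}  Mutual information is the supremum
        of its values over finite quantizations \cite[Section~8.5]{CoT06}.
        So we can quantize the output while keeping the capacity above
        $1/\rho$.  Pad the finite alphabet so that its size is a power of
        two.  Let the decoder replace each observation by a uniform symbol
        with a small dyadic probability.  By continuity, the capacity
        stays above $1/\rho$.  We may thus assume that $\Sigma$ is finite,
        that all $\mu_y(z)$ are positive, and that the capacity $C$
        satisfies $\rho C = 1 + 3\delta$ with $\delta > 0$.

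        \emph{The scheme.}  Let $q \in (0, 1)$ be the probability of
        input $0$ under a capacity-achieving distribution, and put $p
        \coloneqq 1 - q^{1/K} = \OO(1/K)$.  Let $A$ have $\lfloor \rho K
        \nu \rfloor$ rows and independent Bernoulli$(p)$ entries.  Write
        \[
            \mu^{(i)} \coloneqq (1 - p)^i \mu_0 + (1 - (1 - p)^i) \mu_1.
        \]
        Consider sets of people $D \subseteq U$ with $|D| = i \geq 1$.
        The \emph{$(U, D)$-score} of a test with observation $z$ is $0$ if
        the test contains a member of $U \setminus D$.  Otherwise it is
        $\log(\mu_y(z) / \mu^{(i)}(z))$, where $y$ indicates whether the
        test contains a member of $D$.  A set $U$ with $|U| \leq K$ is
        \emph{accepted} if, for every nonempty $D \subseteq U$, the $(U,
        D)$-scores of all tests sum to at least $(1 + \delta) |D| \nu$.
        The decoder outputs a largest accepted set.  We store its answer
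        to every possible observation vector in a table of
        $2^{\OO(\nu^2)}$ words, so decoding always takes time
        $\OO(K\nu)$.

        \emph{No rival is accepted.}  Let $U \neq S$ and $|U| \geq |S|$.
        Then $D \coloneqq U \setminus S$ has size $i \geq 1$, and $|S
        \setminus U| \leq i$.  For each $i$ there are at most $(K + 1)^i
        2^{i\nu}$ such sets $U$.  The columns in $D$ are independent of
        the observations and the other columns.  Conditioned on the
        latter, the $(U, D)$-scores are independent and each satisfies
        $\EE\, 2^{\text{score}} = 1$.  By Markov's inequality, $U$ is
        accepted with probability at most $2^{-(1+\delta) i \nu}$.  The
        union bound over all rivals gives $\sum_{i \geq 1} ((K + 1)
        2^{-\delta\nu})^i = 2^{-\Omega(\nu)}$.

        \emph{The set $S$ is accepted.}  Fix $D \subseteq S$ with $|D| = i
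        \geq 1$.  Let $X_1, \dotsc, X_K$ be independent Bernoulli$(p)$
        variables, and let $Y$ be the channel output on their disjunction.
        By the choice of $p$,
        \[
            C = I(X_1, \dotsc, X_K; Y)
              = \sum_{l=1}^K I(X_l; Y \mid X_{l+1}, \dotsc, X_K).
        \]
        By independence the $l$th term equals $I(X_l; Y, X_{l+1}, \dotsc,
        X_K)$, so by symmetry the terms are nonincreasing in $l$.  The
        first $i$ terms therefore give
        \[
            iC/K \leq I(X_1, \dotsc, X_i; Y \mid X_{i+1}, \dotsc, X_K)
                 = (1 - p)^{K-i} I_i,
        \]
        where $I_i$ is the mutual information across the channel when the
        input is $0$ with probability $(1 - p)^i$.  The mean $(S,
        D)$-score of a test is $(1 - p)^{|S|-i} I_i \geq iC/K$.  Hence the
        total score has mean at least $(1 + 2\delta) i \nu$ for large
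        $\nu$.

        Every score is $\OO(1)$ in absolute value, since the transition
        probabilities are positive constants.  It is $\OO(ip)$ when $y =
        0$, and $y = 1$ has probability at most $ip$.  So one score has
        variance $\OO(i/K)$, and the total has variance $\OO(i\nu)$.  By
        Bernstein's inequality, the total falls $\delta i \nu$ below its
        mean with probability $2^{-\Omega(i\nu)}$.  Summing over the at
        most $K^i$ choices of $D$, and then over $i$, gives
        $2^{-\Omega(\nu)}$.
    \end{proof}

    Noise plays no further role.  What remains is to shrink the table and
    to allow more sick people, without raising the price by much.

\section{Stitching Phone Numbers Together} \label{sec:stitch}

\subsection{A stitching challenge}

    The table shrinks if we cut each phone number into short fragments
    and run a separate GT, called a \emph{layer}, for each fragment.  The
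    decoder must then decide which fragments belong together.  Gacha
    attaches the same birthday to all fragments of a person, so a single
    collision of short birthdays can lose her.  As in \cite{LNN16}, we
    instead spread independent hash values over an expander.  We use two
    published facts.  Throughout, $\|\cdot\|$ denotes the Euclidean or
    operator norm, and $J$ is the $T \times T$ matrix with all entries
    $1/T$.

    \begin{fact} [Expanders \cite{Fri08, Alo21}] \label{fac:graph}
        For every $\xi > 0$ there is a $d$ such that, for all large $T$,
        some simple $d$-regular graph on $[T]$ has a normalized adjacency
        matrix $W$ with $\|W - J\| \leq \xi$.
    \end{fact}

    \begin{fact} [Expander codes \cite{SiS96}] \label{fac:code}
        For every $\eps > 0$ there is an $\eta \in (0, 1/2)$ such that,
        for all large $N$, some binary linear code of length $N$ and
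        dimension at least $(1 - \eps) N$ can be encoded in time
        $\OO(N^2)$ and decoded from any $\eta N$ errors in time
        $\OO(N)$.\footnote{These codes sit on the edges of any good enough
        spectral expander, so Fact~\ref{fac:graph} and a bounded amount of
        zero padding give all large $N$.  We encode systematically, so
        the message can be read off the codeword.  We stop the decoder
        after $\OO(N)$ steps on every input.}
    \end{fact}

    Fix $\eps$, take $\eta$ from Fact~\ref{fac:code}, and put $\xi
    \coloneqq \sqrt\eta / 100$.  Let $G$ be a graph from
    Fact~\ref{fac:graph} with $T \geq 4$ vertices, one for each layer.
    Suppose that $(1 - \eps) T a \geq \nu$.  Encode each phone number $j
    \in \FF_2^\nu$ with the code of length $Ta$, and cut the codeword
    into $a$-bit \emph{fragments} $f_1(j), \dotsc, f_T(j)$.  Then $j$ can
    be recovered whenever at most $\eta T$ fragments are wrong.

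    Each edge $e$ of $G$ carries a linear map $\beta_e\colon \FF_2^\nu \to
    \FF_2^w$, and $\beta_e(j)$ is the \emph{$e$-birthday} of $j$.  The
    \emph{patch} of $j$ in layer $t$ is
    \[
        \pi_t(j) \coloneqq \bigl( f_t(j), (\beta_e(j))_{e \ni t} \bigr)
        \in \{0, 1\}^b, \qquad b \coloneqq a + dw.
    \]

    \begin{challenge} \label{cha:stitch}
        Let $K, T, b \leq \nu$, and let $S \subseteq \FF_2^\nu$ be an
        unknown set with $|S| \leq K$.  We are given sets $L_1, \dotsc,
        L_T \subseteq \{0, 1\}^b$, called lists, each of size at most
        $2K$.  Layer $t$ is \emph{clean} if $L_t = \pi_t(S)$ and $\beta_e$
        is injective on $S$ for every edge $e \ni t$; otherwise it is
        \emph{dirty}.  Given that at most $\xi^2 T$ layers are dirty, but
        not which ones, find $S$.
    \end{challenge}

    Call an edge $e = \{t, t'\}$ \emph{matched} if the $e$-birthdays in
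    $L_t$ are distinct, those in $L_{t'}$ are distinct, and they form the
    same set.  Equality of birthdays then defines a perfect matching
    between $L_t$ and $L_{t'}$.  An edge between two clean layers is
    matched, and its matching joins patches of the same sick person.

    \begin{lemma} [Most layers stay connected] \label{lem:giant}
        If at most $2\xi^2 T$ vertices are deleted from $G$, the remaining
        graph has a component with at least $(1 - 6\xi^2) T$ vertices.
    \end{lemma}

    \begin{proof}
        If no edge joins two disjoint sets $U$ and $V$, then $0 =
        1_U^\top W 1_V \geq |U||V|/T - \xi \sqrt{|U||V|}$, so $|U||V| \leq
        \xi^2 T^2$.  Suppose that all remaining components had fewer than
        $T/4$ vertices.  Some union of them would have size in $[T/4,
        T/2)$, and the others would contain at least $T/4$ vertices.  This
        contradicts $\xi \leq 1/100$.  So some component has at least
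        $T/4$ vertices, and the others together have at most $4\xi^2 T$.
    \end{proof}

\subsection{A fast stitcher that may give up}

    \begin{lemma} [Fast stitching] \label{lem:fast}
        There is an algorithm running in time $\OO(KTb)$ that either
        outputs a set or gives up.  If at most $\xi^2 T$ layers are dirty,
        any set it outputs equals $S$.  If no layer is dirty, it does not
        give up.
    \end{lemma}

    \begin{proof}
        For each edge, radix-sort the birthdays at both ends in time
        $\OO(Kw)$.  Give up unless all edges are matched.  The matchings
        form a graph on the disjoint union of the lists.  Give up unless
        each of its components has exactly one patch in every layer.
        Otherwise, decode the $T$ fragments of each component in time
        $\OO(Ta)$, remove duplicates by radix sort, and output the
        results.

        If no layer is dirty, the components are the sets $\{\pi_t(j) : t
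        \in [T]\}$ for $j \in S$, because $G$ is connected.  So the
        algorithm does not give up.

        Now suppose that at most $\xi^2 T$ layers are dirty and the
        algorithm does not give up.  Lemma~\ref{lem:giant} gives a
        connected set $\Gamma$ of at least $(1 - 6\xi^2) T$ clean layers.
        Fix $t \in \Gamma$.  The components correspond bijectively to
        $L_t$, and hence to $S$.  The component containing $\pi_t(j)$
        contains $\pi_{t'}(j)$ for all $t' \in \Gamma$.  At most $6\xi^2 T
        \leq \eta T$ of its fragments are wrong, so it decodes to $j$.
    \end{proof}

\subsection{A slow stitcher that does not}

    A dirty layer can join the patches of different people.  The
    clustering algorithm of \cite{LNN16} is designed to undo such joins.
    Since our dirty layers are the same for everybody, a shorter route is
    available: find one sick person, remove her, and repeat.  Say that a
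    phone number $j$ \emph{passes} if $\pi_t(j) \in L_t$ for all but at
    most $\xi^2 T$ layers.

    \begin{lemma} [Candidates can be checked] \label{lem:check}
        In Challenge~\ref{cha:stitch}, a phone number passes if and only
        if it belongs to $S$.
    \end{lemma}

    \begin{proof}
        Members of $S$ clearly pass.  Suppose that $j$ passes.  By
        Lemma~\ref{lem:giant}, there is a connected set $\Gamma$ of at
        least $(1 - 6\xi^2) T$ clean layers with $\pi_t(j) \in L_t$.  For
        $t \in \Gamma$, write $\pi_t(j) = \pi_t(j_t)$ with $j_t \in S$.
        Along an edge $e = \{t, t'\}$ inside $\Gamma$ we have
        $\beta_e(j_t) = \beta_e(j) = \beta_e(j_{t'})$, and so $j_t =
        j_{t'}$.  Thus all $j_t$ equal one $j^* \in S$.  The codewords of
        $j$ and $j^*$ differ in at most $\eta T$ fragments, which forces
        $j = j^*$.
    \end{proof}

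    To produce candidates, we use the low-rank approximation argument
    from spectral partitioning \cite{McS01}.

    \begin{lemma} [Some candidate is sick] \label{lem:spectral}
        There is a deterministic algorithm that, on any lists, outputs at
        most $2KT$ phone numbers in time polynomial in $\nu$, with an
        absolute exponent.  If $S \neq \varnothing$ and at most $\xi^2 T$
        layers are dirty, one of these numbers belongs to $S$.
    \end{lemma}

    \begin{proof}
        \emph{The algorithm.}  Let $\ell$ be the most frequent list size,
        and output nothing if $\ell = 0$.  Pad or truncate every list to
        $\ell$ entries.  On each edge of $G$, use the birthday matching if
        the edge is now matched, and any perfect matching otherwise.  This
        gives a $d$-regular graph on $\ell T$ vertices.  Let $M$ be its
        normalized adjacency matrix.

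        Starting from $X = M$, apply McWeeny's iteration \cite{McW60}
        \[ X \leftarrow 3X^2 - 2X^3 \]
        $\lceil \log\log T \rceil$ times.  For each column of $X$, select
        in every layer a vertex with the largest entry, decode the $T$
        selected fragments, and output the result.  The matrix $X$ is a
        polynomial in $M$ of degree $\OO(\log^2 T)$, and its entries are
        rationals of $\OO(\log^2 T)$ bits.  So exact arithmetic takes
        polynomial time.

        \emph{The matrix $M$ is close to a projection.}  Under the
        hypothesis, $\ell = |S|$.  For the analysis, label the vertices of
        each layer bijectively by $S$: by their owners in a clean layer,
        and arbitrarily in a dirty one.  The $(t, t')$ block of $M$ is
        $W_{tt'}$ times a permutation matrix, and it equals $W_{tt'} I$
        when both layers are clean.

        Let $\Pi_0$ be the coordinate projection of $\mathbb R^T$ onto the
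        dirty layers, and let $\Pi \coloneqq \Pi_0 \otimes I$.  Since
        $\|\Pi_0 J\|^2$ is the fraction of dirty layers, $\|\Pi_0 W\| \leq
        2\xi$.  For $x \in \mathbb R^{\ell T}$, let $\bar x \in \mathbb
        R^T$ list the norms of its blocks.  Block $t$ of $Mx$ has norm at
        most $(W \bar x)_t$.  Hence $\|\Pi M\| \leq 2\xi$, and likewise
        $\|\Pi (W \otimes I)\| \leq 2\xi$.

        The symmetric matrix $E \coloneqq M - W \otimes I$ vanishes
        between clean layers.  So $E = \Pi E + (I - \Pi) E \Pi$, and
        $\|E\| \leq 2 \|\Pi E\| \leq 8\xi$.  With $P^* \coloneqq J \otimes
        I$, an orthogonal projection of rank $\ell$, we obtain
        \[ \|M - P^*\| \leq \delta \coloneqq 9\xi < 1/8. \]

        \emph{The matrix $X$ is close to $P^*$ in some column.}  By Weyl's
        inequality, $\ell$ eigenvalues of $M$ lie within $\delta$ of $1$,
        and the rest lie within $\delta$ of $0$.  Let $P$ be the
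        orthogonal projection onto the eigenvectors of the first kind.
        Then $\|P - M\| \leq \delta$.  So $P - P^*$ has norm at most
        $2\delta$ and rank at most $2\ell$, and its squared Frobenius norm
        is at most $8\delta^2 \ell$.  One of its $\ell T$ columns, say
        column $v$, therefore has norm at most $\sqrt8\, \delta / \sqrt
        T$.

        The polynomial $\phi(x) \coloneqq 3x^2 - 2x^3$ satisfies $\phi(1 -
        x) = 1 - \phi(x)$, and $|\phi(x)| \leq 4x^2$ for $|x| \leq 1/2$.
        After $i$ iterations, therefore, $\|X - P\| \leq (4\delta)^{2^i} /
        4 \leq \delta 2^{1-2^i}$.  At the end this is at most $2\delta/T
        \leq \delta / \sqrt T$.  Hence column $v$ of $X - P^*$ has norm at
        most $4\delta / \sqrt T$.

        \emph{Rounding.}  Let $j \in S$ be the label of $v$.  Column $v$
        of $P^*$ equals $1/T$ on the vertices labeled $j$ and $0$
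        elsewhere.  If the algorithm selects another label in some layer,
        then some entry in that layer is off by at least $1/(2T)$.  This
        happens in at most $(16\delta^2/T)(2T)^2 = 5184 \xi^2 T$ layers.
        Counting the dirty layers too, at most $5185 \xi^2 T \leq \eta T$
        selected fragments differ from those of $j$.  So column $v$
        decodes to $j$.
    \end{proof}

    \begin{proposition} [The challenge is met] \label{pro:stitch}
        There are an absolute constant $c_0 \geq 2$ and a deterministic
        algorithm that, on any lists, halts in time $\OO(\nu^{c_0})$ and
        names at most $K$ people.  It outputs $S$ if at most $\xi^2 T$
        layers are dirty.  It takes time $\OO(KTb)$ if no layer is dirty.
    \end{proposition}

    \begin{proof}
        Run Lemma~\ref{lem:fast}, and keep at most $K$ names of its
        output.  If it gives up, repeat the following at most $K$ times.
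        Run Lemma~\ref{lem:spectral}, and stop if no candidate passes.
        Otherwise output one passing candidate $j$, and delete $\pi_t(j)$
        from each $L_t$ that contains it.

        Suppose that at most $\xi^2 T$ layers are dirty.  By Lemmas
        \ref{lem:check} and \ref{lem:spectral}, a round outputs a member
        of $S$ if $S$ is nonempty, and stops otherwise.  In a clean layer
        $\pi_t$ is injective on $S$, so after the deletion that layer is
        clean for $S \setminus \{j\}$.  Induction on $|S|$ finishes the
        proof.
    \end{proof}

\section{Gadgets that Improve the Toy} \label{sec:gadget}

\subsection{Split to serve more sick people}

    The first gadget divides the population into teams.  A person's team
    already reveals part of her phone number, and we do not spend tests on
    that part.  This is why we pay for $\log(n/k)$ bits per sick person
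    rather than $\log n$.

    \begin{proposition} [Split] \label{pro:split}
        Suppose that there is a kit of price $\rho$ and size $s$, and let
        $\rho' > \rho$.  There are constants $\gamma \in (0, 1]$ and $B_0$
        such that, whenever $B = \log(n/k) \geq B_0$, some $(n, k)$-scheme
        has the following properties.
        \begin{itemize}
            \itemsep=0ex
            \item It has at most $\rho' k B$ tests and a description of
                $\OO(k\, s(2B) + B)$ words.
            \item For every $S$ with $|S| \leq k$, each person is
                misclassified with probability at most $2^{-\gamma B}$,
                the expected number of mistakes is at most $k 2^{-\gamma
                B}$, and the expected decoding time is $\OO(kB)$.
            \item On arbitrary observations, the decoder always halts in
                time $\OO(kB + B^{2c_0+1})$ and names at most $2k$ people.
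        \end{itemize}
    \end{proposition}

    \begin{proof}
        Fix $\eps \in (0, 1/10]$ with $(1 + 7\eps) \rho \leq \rho'$, and
        put $\nu \coloneqq \lceil (1 + \eps) B \rceil$.  For large $B$ we
        have $\nu \leq 2B$ and $\nu 2^B \leq 2^\nu$.  If $k \leq \nu$,
        then $n = k 2^B \leq 2^\nu$.  In that case we use the kit with $K
        = k$ and discard names outside the population.  A failure causes
        at most $2k$ mistakes, so all claims follow.

        Now let $k > \nu$, and put
        \[
            R \coloneqq \lceil (1 + 4\eps) k / \nu \rceil,
            \qquad
            K \coloneqq \lceil (1 + 4\eps) k / R \rceil.
        \]
        Then $\nu/2 \leq K \leq \nu$.  For large $B$ we also have $R \leq
        \eps k$, and so $RK \leq (1 + 5\eps) k \leq 2k$.

        \emph{The scheme.}  Take a prime $Q \in [n/\eps, 4n/\eps]$ and a
        uniformly random polynomial $g$ over $\FF_Q$ of degree less than
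        $K$.  Read its values as integers in $[0, Q)$.  Person $j = vR +
        u$, where $0 \leq u < R$, joins team $(u + g(v)) \bmod R$ under
        the local phone number $v$.  Note that $v < n/R \leq \nu 2^B \leq
        2^\nu$.  The team and $v$ determine $j$, at the cost of one
        evaluation of $g$ in time $\OO(K)$.

        Each team runs an independent copy of the kit's $(2^\nu,
        K)$-scheme.  This takes at most $\rho R K \nu \leq \rho' k B$
        tests for large $B$, and the description has the stated size.  We
        decode every team, convert the at most $RK$ names back in total
        time $\OO(RK^2) = \OO(kB)$, and discard those outside the
        population.

        \emph{Overflows are rare.}  A team \emph{overflows} if it has more
        than $K$ sick members.  Fix a team, and let $X_v$ indicate that it
        has a sick member with local number $v$.  Since $X_v$ depends only
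        on $g(v)$, these variables are $K$-wise independent.  A given
        person joins the team with probability at most $\lceil Q/R \rceil
        / Q \leq (1 + \eps)/R$.  So $X \coloneqq \sum_v X_v$ has mean at
        most $(1 + \eps) k / R \leq (1 - 2\eps) K$.  Put $i \coloneqq
        \lceil \eps K \rceil \leq K - 1$.  As in \cite{SSS95},
        \[
            \Pr[X \geq K]
            \leq \frac{\EE \binom Xi}{\binom Ki}
            \leq \frac{(\EE X)^i}{(K - i + 1)^i}
            \leq \Bigl( \frac{1 - 2\eps}{1 - \eps} \Bigr)^i
            \leq e^{-\eps^2 \nu / 2}.
        \]
        This bounds the probability that a fixed team overflows.  It also
        bounds the probability that the team of a fixed person $vR + u$
        overflows.  Indeed, condition on $g(v)$, which fixes her team, and
        apply the same calculation to $\sum_{v' \neq v} X_{v'}$, whose
        terms remain $(K - 1)$-wise independent with the same means.

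        \emph{Time.}  Given $g$, the decoding times of the teams are
        independent and at most $t_* = \OO(\nu^{c_0})$.  A team that does
        not overflow has mean time $\OO(K\nu)$.  The overflowing teams
        have expected total time at most $R t_* e^{-\eps^2\nu/2}$.  So the
        expected time is $\OO(kB)$.

        By Markov's inequality, the overflowing teams take more than $R$
        steps with probability $2^{-\Omega(\nu)}$.  By Hoeffding's
        inequality, the other teams exceed their conditional mean total by
        more than $t_* \sqrt{R\nu} \leq R + t_*^2 \nu$ with probability at
        most $e^{-2\nu}$.  We now impose a suitable deadline of $\OO(kB +
        B^{2c_0+1})$ steps, at which the decoder stops and outputs
        $\varnothing$.  The deadline is reached with probability
        $2^{-\Omega(\nu)}$.

        \emph{Mistakes.}  A person is misclassified only if the deadline
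        is reached, her team overflows, or her team's decoder fails
        without an overflow.  This has probability $2^{-\Omega(\nu)}$, so
        there are $k 2^{-\Omega(\nu)}$ FNs on average.  A team contributes
        at most $K$ FPs, and only if it overflows or fails.  So there are
        $RK 2^{-\Omega(\nu)} \leq 2k 2^{-\Omega(\nu)}$ FPs on average.
        Choose $\gamma$ small and $B_0$ large.
    \end{proof}

\subsection{Stitch to shrink the table}

    \begin{proposition} [Shrink] \label{pro:shrink}
        Suppose that there is a kit of price $\rho$ and size $s$, and let
        $\rho' > \rho$.  Then there is a kit of price $\rho'$ and size
        $\OO\bigl( \nu^2 s(\OO(\log \nu)) \bigr)$.
    \end{proposition}

    \begin{proof}
        \emph{Parameters.}  Fix $\eps \in (0, 1)$ with $(1 + \eps)^2 \rho
        / (1 - \eps) < \rho'$.  This fixes $\eta$, $\xi$, and $d$ as in
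        Section~\ref{sec:stitch}.  Let $\gamma$ and $B_0$ come from
        Proposition~\ref{pro:split} with target price $(1 + \eps) \rho$,
        and put $\Delta \coloneqq \lceil d/\eps \rceil$.  Given a large
        $\nu$ and $K \leq \nu$, set
        \[
            w \coloneqq
                \Bigl\lceil \frac{2c_0 + 8}{\gamma} \log \nu \Bigr\rceil,
            \qquad a \coloneqq \Delta w,
            \qquad b \coloneqq a + dw,
            \qquad T \coloneqq
                \Bigl\lceil \frac{\nu}{(1 - \eps) a} \Bigr\rceil.
        \]
        Then $b \leq (1 + \eps) a = \OO(\log \nu)$, $Tb = \OO(\nu)$, and
        $Tw \geq \nu/\Delta$.  For large $\nu$, Facts \ref{fac:graph} and
        \ref{fac:code} apply, $T, b \leq \nu$, and $\log(2^b/K) \geq w
        \geq B_0$.

        \emph{The scheme.}  Choose the linear maps $\beta_e$ independently
        and uniformly at random.  Give each layer an independent copy of
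        the $(2^b, K)$-scheme of Proposition~\ref{pro:split}.  In layer
        $t$, person $j$ takes the tests that this copy assigns to the
        phone number $\pi_t(j)$.  The layer thus behaves as an instance
        with sick set $\pi_t(S)$, and its decoder returns a list $L_t$ of
        size at most $2K$.  Pass the lists to
        Proposition~\ref{pro:stitch}.

        For large $\nu$, the number of tests is at most
        \[
            T (1 + \eps) \rho K b
            \leq (1 + \eps)^2 \rho K
                 \Bigl( \frac{\nu}{1 - \eps} + a \Bigr)
            \leq \rho' K \nu.
        \]
        The layers need $\OO(T (K s(2b) + b))$ words of description.  The
        graph, the code, and the maps $\beta_e$ need $\OO(\nu^2)$ more.
        This gives the stated size.

        \emph{Accidents.}  An \emph{accident} is either an edge $e$ for
        which $\beta_e$ is not injective on $S$, or a layer $t$ with $L_t
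        \neq \pi_t(S)$.  Edge accidents are independent, and each has
        probability at most $K^2 2^{-w}$.  Conditioned on all the maps
        $\beta_e$, layer accidents are independent, and each has
        probability at most $K 2^{-\gamma w}$.  Hence any $i$ specified
        accidents all occur with probability at most $(\nu^2 2^{-\gamma
        w})^i$.  There are $T + dT/2 \leq \nu^2$ possible accidents, and
        $2^{\gamma w/2} \geq \nu^{c_0+4}$.  Therefore
        \begin{equation} \label{eq:accident}
            \Pr[\text{at least $i$ accidents}]
            \leq (\nu^4 2^{-\gamma w})^i
            \leq 2^{-\gamma w i / 2}.
        \end{equation}

        \emph{Reliability.}  Every dirty layer is caused by an accident,
        and an accident dirties at most two layers.  By
        Proposition~\ref{pro:stitch}, failure requires more than $\xi^2
        T/2$ accidents.  By \eqref{eq:accident}, its probability is at
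        most
        \[
            2^{-\gamma \xi^2 T w / 4}
            \leq 2^{-\gamma \xi^2 \nu / (4\Delta)} = 2^{-\Omega(\nu)}.
        \]

        \emph{Time.}  Decoding the layers takes expected time $\OO(TKb) =
        \OO(K\nu)$.  Stitching takes time $\OO(K\nu)$ if there is no
        accident, and $\OO(\nu^{c_0})$ otherwise.  By \eqref{eq:accident}
        with $i = 1$, the latter case has probability at most
        $\nu^{-c_0}$.  So the expected total is $\OO(K\nu)$.  On arbitrary
        observations, the time is $\OO(T (Kb + b^{2c_0+1}) + \nu^{c_0}) =
        \OO(\nu^{c_0})$, and at most $K$ people are named.
    \end{proof}

\subsection{Stack the gadget twice}

    \begin{theorem} [Stacked Quilt] \label{thm:stack}
        For every $\rho > 1/C(Z)$, there is a kit of price $\rho$ and
        size $\OO(\nu^3)$.
    \end{theorem}

    \begin{proof}
        Choose $1/C(Z) < \rho_0 < \rho_1 < \rho$.  Start from
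        Theorem~\ref{thm:toy} and apply Proposition~\ref{pro:shrink}
        twice.  The parameters change as follows.
        \begin{center}
            \begin{tabular}{lccc}
                \toprule
                & Toy & Shrunk once & Shrunk twice \\
                \midrule
                Price & $\rho_0$ & $\rho_1$ & $\rho$ \\
                Size & $2^{\OO(\nu^2)}$ & $2^{\OO(\log^2 \nu)}$
                     & $\nu^2\, 2^{\OO((\log\log \nu)^2)}$ \\
                \bottomrule
            \end{tabular}
        \end{center}
        The last entry is $\OO(\nu^3)$.
    \end{proof}

    Each application costs a constant factor in the error exponent and in
    the running time, much as each level of Gacha costs a constant factor.
    The difference is that two applications suffice for all $n$ and $k$.

\section{Completing the Proof of the Main Theorem} \label{sec:main}

    \begin{proof} [Proof of Theorem~\ref{thm:main}]
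        Put $\rho' \coloneqq (1 + \eps) / C(Z)$.  Apply
        Proposition~\ref{pro:split} to a kit from
        Theorem~\ref{thm:stack} of price $(1 + \eps/2) / C(Z)$.  This
        gives $\gamma$ and $B_0$.  Enlarge $B_0$ so that $\gamma B_0 \geq
        4$.

        Suppose first that $B < B_0$, so that $n = \OO(k)$.  Test every
        person alone $\OO(\lambda)$ times.  Since $C(Z) > 0$, some event
        has different probabilities under $\mu_0$ and $\mu_1$.  By
        Hoeffding's inequality, thresholding its frequency misclassifies
        each person with probability at most $2^{-\lambda-B_0}$.  This
        takes $\OO(k\lambda)$ tests and time, and makes at most $k
        2^{-\lambda}$ mistakes on average.

        Now suppose that $B \geq B_0$.  We amplify by voting, as in
        \cite{GuW23}.  Put $h \coloneqq \lceil 2\lambda / (\gamma B)
        \rceil$ and $r \coloneqq 2h - 1$.  Run $r$ independent copies of
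        the scheme of Proposition~\ref{pro:split}, and output the people
        named by at least $h$ copies.  Since $r \leq 1 + 4\lambda /
        (\gamma B)$, the number of tests is at most
        \[
            r \rho' k B
            \leq (1 + \eps) \frac{kB}{C(Z)}
                 + \frac{4\rho'}{\gamma}\, k \lambda.
        \]

        Let $p_j$ be the probability that one copy misclassifies person
        $j$.  We know that $p_j \leq 2^{-\gamma B}$ and $\sum_j p_j \leq k
        2^{-\gamma B}$.  The vote misclassifies $j$ only if at least $h$
        copies do.  So the expected number of mistakes is at most
        \[
            \sum_j \binom{2h-1}{h} p_j^h
            \leq (4 \cdot 2^{-\gamma B})^{h-1} \sum_j p_j
            \leq k 2^{-\gamma B h / 2}
            \leq k 2^{-\lambda}.
        \]

        To count the votes, radix-sort the at most $2rk$ names in base
        $\max(k, 2)$.  As $n = k 2^B$, this takes $\OO(B)$ passes of
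        $\OO(rk)$ steps each.  Since $rB = \OO(B + \lambda)$, the expected
        decoding time is $\OO(k (B + \lambda))$, and the worst-case time
        is $\OO((k + B^{2c_0}) (B + \lambda))$.  The description has
        $\OO(r k B^3) = \OO(k B^2 (B + \lambda))$ words.

        In both cases we may add empty tests so that $m = \Theta(k (B +
        \lambda))$ while keeping the stated bound on $m$.  The time bounds
        then take the claimed form, with $c \coloneqq 2c_0$.
    \end{proof}

\appendix

\section{Both Terms Are Necessary} \label{app:lower}

    The following bounds use the standard methods of Fano and Assouad;
    for the first, compare \cite{ScC17}.  We include them to show in what
    sense Theorem~\ref{thm:main} is tight.  Let $\alpha \coloneqq \int
    \sqrt{d\mu_0\, d\mu_1}$ be the Bhattacharyya coefficient of $Z$.  We
    have $\alpha < 1$ because $C(Z) > 0$.  We have $\alpha = 0$ only when
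    the observation determines the true result, that is, when $Z$ is
    noiseless.

    \begin{proposition} [Converse] \label{pro:lower}
        Let $n \geq 2k$ and $\lambda \geq 1$.  Suppose that a nonadaptive
        scheme with $m$ tests makes at most $k 2^{-\lambda}$ mistakes on
        average when $S$ is a uniformly random set of size $k$.  Then
        \[
            m \geq \frac{(1 - 2^{-\lambda}) k B - k \log e}{C(Z)},
            \qquad\text{and, if $\alpha > 0$,}\qquad
            m \geq \frac{k (\lambda - 2)}{4 \log(1/\alpha)}.
        \]
    \end{proposition}

    \begin{proof}
        Put $x \coloneqq 2^{-\lambda}$.  The set of mistakes has expected
        size at most $xk$.  By subadditivity and concavity, its entropy is
        at most $xk \log(en/(xk)) \leq x k B + k \log e$.  This also
        bounds $H(S \mid \hat S)$.  Since $H(S) \geq kB$ and $I(S; \hat S)
        \leq m C(Z)$, the first bound follows.

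        For the second, generate $S$ by drawing $k$ disjoint ordered pairs
        of people at random and making a uniformly random member of each
        pair sick.  Let $d_i$ count the tests that contain exactly one
        member of pair $i$ and no sick member of another pair.  With
        probability $1/2$ over the choice in pair $i$, such a test has
        exactly one sick participant, who belongs to pair $i$.  A test can
        have this property for only one $i$, so $\EE \sum_i d_i \leq 2m$.

        Condition on the description, the pairs, and the choices in all
        pairs but the $i$th.  The two remaining possibilities give laws
        $P_0$ and $P_1$ of the observations with Bhattacharyya coefficient
        $\alpha^{d_i}$.  The first member of pair $i$ is misclassified
        with probability at least $\frac12 \int \min(dP_0, dP_1)$, which
        is at least $\alpha^{2d_i}/4$ by the Cauchy--Schwarz inequality.
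        Summing over $i$ and applying Jensen's inequality gives $k
        2^{-\lambda} \geq (k/4) \alpha^{4m/k}$, which is the second bound.
    \end{proof}

    Thus the coefficient $1/C(Z)$ cannot be lowered.  Moreover, for every
    channel with $0 < \alpha < 1$, all $n \geq 2k$, and all $\lambda \geq
    3$, the optimal number of nonadaptive tests is $\Theta(k \log(n/k) +
    k\lambda)$, even if decoding time is unlimited.

\end{document}
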